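\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofsketch}{\par\noindent{\bf Proof idea\ }}{\par\medskip}

\newcommand\ip[2]{\langle #1, #2\rangle}
\newcommand\eps{\varepsilon}
\newcommand\vol{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Local Identification of Overcomplete Dictionaries via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of \citet{sc15}: with high probability the $S$-response criterion, evaluated on finitely many noisy signals, has a local maximum near the generating dictionary $\Phi\in\R^{d\times K}$. The proof uses that the criterion is convex once the normalisation of the atoms is dropped. Convexity bounds the effect of a perturbation by a single inner product, and it allows a reflection to replace the Lipschitz estimate and the net. We obtain the theorem with its original hypotheses and constants. It follows from a stronger statement, in which the error is measured in the Frobenius norm and, for balanced coefficients, $O(K^2dS\eps^{-2})$ signals take the place of $O(K^3dS\eps^{-2})$.
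\end{abstract}

\section{Introduction}\label{sec:intro}

A photograph or a sound recording consists of millions of numbers, yet each small piece of it can often be assembled from a handful of recurring patterns. Dictionary learning tries to extract these patterns from examples \citep{olfi96,ahelbr06}. It receives signals $y_1,\ldots,y_N\in\R^d$ and looks for a matrix $\Phi$ with $K\geq d$ normalised columns, the atoms, such that
$$y_n\approx\Phi x_n,$$
where each $x_n$ has only $S\ll d$ significant entries. If the atoms are to be interpreted, we need to know that the dictionary which produced the signals can be identified from them.

Local identification results are available for $\ell_1$-minimisation \citep{grsc10,grjeba15} and for the principle behind K-SVD \citep{sc14}, and algorithms with global guarantees were given by \citet{spwawr12} and \citet{argemo14}. For dictionaries of coherence $\mu$ the early theory needed $S=O(\mu^{-1})$. \citet{sc15} went beyond this by maximising the sum of the $S$ largest absolute inner products between a signal and the atoms. The main result of that paper, its Theorem~5, locates a local maximum of this criterion near $\Phi$ for finitely many noisy signals and, up to logarithmic factors, for $S$ as large as $\mu^{-2}$. Later work studied the associated thresholding algorithms \citep{sc18,pasc18}. It analyses single iterations, or iterations on fresh batches of signals, and so does not produce a local maximum for one fixed sample.

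The only proof of the theorem that we know of is the original one, together with a correction \citep{erratum}. It first treats coefficients generated by one fixed sequence, decomposes each perturbed atom into two orthogonal parts, and separates typical from atypical signs and noise. It then integrates over the sequences, and passes to finite samples with a Lipschitz estimate and a fine net. Here we observe that the criterion is a convex function on the space of all matrices. Given this, the comparison of expectations comes down to one identity and one tail bound, and uniformity over all perturbations takes a few lines.

Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:criterion} puts the criterion in convex form. Section~\ref{sec:asymptotic} contains the signal model and the estimate in expectation, and Section~\ref{sec:finite} the finite sample theorems. In Section~\ref{sec:discussion} we compare the argument with earlier ones. The remaining proofs are given in full in Appendix~\ref{app:proofs}.

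\section{Notations and Conventions}\label{sec:notation}

We keep the notation of \citet{sc15}. The $k$-th entry of a vector $x$ is $x(k)$, the $k$-th column of a matrix $H$ is $h_k$, and $H^\star$ is the transpose. Matrices carry the inner product $\ip{\Phi}{H}=\sum_k\ip{\phi_k}{h_k}$, whose norm is the Frobenius norm $\|\cdot\|_F$.

A {\bf dictionary} is a $d\times K$ matrix with unit norm columns, and $\mathcal D$ is the set of these matrices. The {\bf distance} of two dictionaries is $d(\Psi,\Phi)=\max_k\|\psi_k-\phi_k\|_2$, which is at most $\|\Psi-\Phi\|_F$. Throughout, the generating dictionary $\Phi$ is a frame with {\bf coherence} $\mu=\max_{j\neq k}|\ip{\phi_j}{\phi_k}|$ and {\bf upper frame constant} $B$. Thus $K\geq d$, $B\geq1$ and $\|\Phi x\|_2^2\leq B\|x\|_2^2$. The sparsity level satisfies $1\leq S<K$.

A random variable $Z$ is {\bf subgaussian} with parameter $\kappa$ if $\E e^{tZ}\leq e^{t^2\kappa^2/2}$ for all $t\in\R$. In this case $\E Z^2\leq\kappa^2$ and $\P(|Z|\geq t)\leq2e^{-t^2/(2\kappa^2)}$ for $t>0$. A random sign has parameter $1$, and the squared parameters of independent summands add up. We read $e^{-1/0}$ as $0$.

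\section{The Response Criterion as a Convex Function}\label{sec:criterion}

The $S$-response maximisation problem is
\begin{align}\label{criterion}
\max_{\Psi\in\mathcal D}F(\Psi),\qquad\mbox{where}\quad F=\frac1N\sum_{n=1}^Nf_{y_n}\quad\mbox{and}\quad f_y(\Psi)=\max_{|I|=S}\sum_{k\in I}|\ip{\psi_k}{y}|.
\end{align}
Call $\sigma\in\{0,\pm1\}^K$ a \emph{pattern} if it has exactly $S$ non-zero entries. Then $f_y(\Psi)=\max_\sigma\ip{\Psi\sigma}{y}$, where $\sigma$ runs over all patterns. As a maximum of linear functions, $f_y$ is defined and convex on all of $\R^{d\times K}$, and hence so is $F$.

For a perturbation $H\in\R^{d\times K}$ let $\hat s$ be the pattern attaining $f_y(\Phi+H)$, with ties broken by a fixed rule. Since $f_y(\Phi)\geq\ip{\Phi\hat s}{y}$, we have
\begin{align}\label{subgradient}
f_y(\Phi+H)-f_y(\Phi)\leq X:=\ip{H\hat s}{y}.
\end{align}
It will therefore be enough to study the inner product $X$. The constraint $\Psi\in\mathcal D$ is needed only in the following lemma.

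\begin{lemma}\label{lem:local}
Let $\alpha,\eps>0$ and define the convex function
$$G(H)=F(\Phi+H)-F(\Phi)-\alpha\ip{\Phi}{H}.$$
If $G(H)<\alpha\eps^2/2$ whenever $\|H\|_F\leq\eps$, then \eqref{criterion} has a local maximum $\tilde\Psi$ with $\|\tilde\Psi-\Phi\|_F<\eps$.
\end{lemma}

\begin{proof}
Suppose that $\Phi+H\in\mathcal D$ and $\|H\|_F=\eps$. From $\|\Phi+H\|_F=\|\Phi\|_F$ we get $\ip{\Phi}{H}=-\eps^2/2$, so $F(\Phi+H)-F(\Phi)=G(H)-\alpha\eps^2/2<0$. A maximiser of $F$ on the compact set $\{\Psi\in\mathcal D:\|\Psi-\Phi\|_F\leq\eps\}$ thus has distance less than $\eps$ from $\Phi$, and is a local maximiser on $\mathcal D$.
\end{proof}

\section{Asymptotic Results}\label{sec:asymptotic}

We work with the signal model of \citet{sc15},
\begin{align}\label{model}
y=\frac{\Phi x+r}{\sqrt{1+\|r\|_2^2}}.
\end{align}
The coefficient vector $x\in\R^K$ has unit norm, and its distribution is invariant under permutations and sign changes of the entries. Its ordered moduli $c_1(x)\geq\ldots\geq c_K(x)$ have a gap,
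$$c_S(x)-c_{S+1}(x)\geq\beta>0\qquad\mbox{almost surely}.$$
The noise $r\in\R^d$ is independent of $x$ and has independent, centred, subgaussian entries with parameter $\rho$. We abbreviate
$$C_r=\E\big((1+\|r\|_2^2)^{-1/2}\big),\qquad\gamma=\E\big(c_1(x)+\ldots+c_S(x)\big),\qquad\alpha=\frac{C_r\gamma}{K},$$
and note that $\beta\leq1$, $C_r\leq1$ and $\gamma\leq S$. The \emph{generating pattern} $s$ carries the signs of $x$ on its $S$ entries of largest modulus and vanishes elsewhere.

Coherence, noise and perturbation all disturb the inner products in the same way, so one condition can govern all three.

\begin{definition}\label{def:admissible}
A precision $\eps\in(0,1]$ is admissible if $\tau=\max\{\mu,\rho,\eps\}$ satisfies
\begin{align}\label{admissible}
\exp\left(-\frac{\beta^2}{72\tau^2}\right)\leq q:=\frac{C_r\gamma\,\eps}{16SK^2(\sqrt B+1)}.
\end{align}
\end{definition}

Since $q\leq\eps/(32K^2)<1/e$, admissibility forces $72\tau^2\leq1$. Consequently
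\begin{align}\label{small}
\eps\leq\tau\leq\frac18\qquad\mbox{and}\qquad\sqrt q\leq\frac1{16K}.
\end{align}

\begin{proposition}\label{prop:mean}
Let $\eps$ be admissible and fix $H$ with $\|H\|_F\leq9\eps/8$. Then
$$\P(\hat s\neq s)\leq q\qquad\mbox{and}\qquad\E X\leq\alpha\ip{\Phi}{H}+\frac{\alpha\eps^2}{6}.$$
\end{proposition}

\begin{proofsketch}
Up to a positive factor, $(\Phi+H)^\star y$ is $x$ plus an error with subgaussian entries, and this error rarely bridges the gap. So $X$ usually equals $\ip{Hs}{y}$, whose mean is $\alpha\ip{\Phi}{H}$ by symmetry. The details are in Appendix~\ref{app:mean}.
\end{proofsketch}

By \eqref{subgradient} the proposition gives $\E G(H)\leq\alpha\eps^2/6$. Lemma~\ref{lem:local}, with $\E f_y$ in place of $F$, then shows that the asymptotic criterion has a local maximum within every admissible precision of $\Phi$. A margin of $\alpha\eps^2/3$ is left over for the sampling error.

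\section{Finite Sample Size Results}\label{sec:finite}

From now on $y_1,\ldots,y_N$ are independent signals following the model of Section~\ref{sec:asymptotic}. We first state what our argument gives and then the theorem of \citet{sc15}, which is a consequence.

\begin{theorem}\label{th:main}
Let $\eps$ be admissible. Outside an event of probability at most
$$2\exp\left(-\frac{N\eps^2\gamma^2}{432\,S^2K(B+1)}+Kd\log9\right),$$
the criterion \eqref{criterion} has a local maximum $\tilde\Psi$ with $\|\tilde\Psi-\Phi\|_F<\eps$.
\end{theorem}

\begin{theorem}[{\citealp[Theorem 5]{sc15}}]\label{th:schnass}
Put $a=150K^2S(\sqrt B+1)/(C_r\beta\gamma)$, suppose that
$$0<\tilde\eps\leq\frac{\beta}{\frac94+9\sqrt{\log a}}\qquad\mbox{and}\qquad\max\{\mu,\rho\}\leq\frac{\beta}{\sqrt{72(\log a+\log\log a)}},$$
and let
$$\tilde\eps_{\mu,\rho}=\max\left\{\tilde\eps,\ \frac{16SK^2(\sqrt B+1)}{C_r\gamma}\exp\left(-\frac{\beta^2}{72\max\{\mu^2,\rho^2\}}\right)\right\}.$$
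Outside an event of probability at most\footnote{In the original the precision inside the logarithm has no tilde. Reading it as the second entry of the maximum would only enlarge the bound.}
$$2\exp\left(-\frac{N\tilde\eps_{\mu,\rho}^2\gamma^2}{513\,C_r^2S^2K^2(\sqrt B+1)^2}+Kd\log\left(\frac{49SK(\sqrt B+1)}{\tilde\eps_{\mu,\rho}\,\gamma}\right)\right),$$
the criterion \eqref{criterion} has a local maximum $\tilde\Psi$ with $d(\tilde\Psi,\Phi)\leq\tilde\eps_{\mu,\rho}+\tilde\eps_{\mu,\rho}^2/(16K)$.
\end{theorem}

\begin{proofsketch}
Call $H$ bad if $G(H)\geq\alpha\eps^2/2$. By Chernoff's bound a fixed $H$ is rarely bad, so the bad set has small expected volume. But if $H_0$ is bad, then by convexity so is one of $H_0+U$ and $H_0-U$, for every $U$. A single bad point therefore makes half of a ball bad. This gives Theorem~\ref{th:main}, see Appendix~\ref{app:main}. For Theorem~\ref{th:schnass} we check that $\tilde\eps_{\mu,\rho}$ is admissible and compare the two bounds, see Appendix~\ref{app:schnass}.
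\end{proofsketch}

For exactly $S$-sparse, noiseless signals with balanced coefficients we have $\gamma=\sqrt S$ and $C_r=1$. If $B$ is bounded, Theorem~\ref{th:main} then asks for $O(K^2dS\eps^{-2})$ signals, which saves a factor $K$ and a logarithm over Theorem~\ref{th:schnass}.

The position of $C_r^2$ in Theorem~\ref{th:schnass} deserves a comment. In \citet{sc15} the expected loss of a perturbed dictionary is proportional to $C_r$ in Appendix~A.2, but enters Appendix~A.3 with the factor $1/C_r$. Carrying the former through would put $C_r^2$ in the numerator of the exponent, which is a weaker claim. We prove the stronger one, as printed. This is the only reason for the two lemmas in Appendix~\ref{app:main}. For the weaker claim both can be replaced by one application of Hoeffding's inequality, see \eqref{hoeffding}.

\section{Discussion}\label{sec:discussion}

We have derived the local identification theorem for the response criterion by using convexity twice. Inequality \eqref{subgradient} removes one of the two maxima to be compared, so thresholding has to be analysed for one matrix only. Since that matrix need not be normalised, there is no decomposition of its atoms. The mean of the main term is computed over all signals at once, so there is no reduction to a fixed coefficient sequence, and no symmetry is required of the exceptional set. An assumption of that kind is what the erratum \citep{erratum} had to repair, following an observation of Kaiser and Krahmer. The second use of convexity, the reflection, does the work of the Lipschitz estimate, the net and the triangle inequality argument, and leaves no mesh size to be tuned.

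Several ingredients are borrowed. The analysis of thresholding through random signs goes back to \citet{scva07} and also drives the original proof. The closest later work is \citet{sc18}, where the comparison of $\hat s$ with $s$ and the identity $\E(ys^\star)=\alpha\Phi$ serve to analyse one step of the ITKsM algorithm. \citet{pasc18} estimate the inner products with the perturbed atoms directly, as we do. Locating a local optimum by a comparison on a Frobenius sphere is the approach of \citet{grjeba15}. That pointwise control of a random convex function yields uniform control is the content of the convexity lemma in statistics \citep{hjpo93}. Our reflection is a one-sided, quantitative form of this principle, with the volume ratio familiar from covering bounds. Finally, the estimate of $\E e^{-T}$ in Lemma~\ref{lem:noise} follows \citet{ma03}, and the use of $e^u\leq u+e^{u^2}$ in Lemma~\ref{lem:tail} is a textbook device \citep{ve18}.

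Like the original theorem, ours asserts that a local maximum exists, and says nothing about its uniqueness or about how to find it. We have not revisited the separate results of \citet{sc15} on exact recovery for $S=O(\mu^{-1})$. A natural next question concerns the sample size. For balanced coefficients and moderate noise ITKsM needs only $O(K\log K\,\eps^{-2})$ fresh signals per step \citep{sc18}. It would be interesting to know whether one sample of this size already yields a local maximum with $d(\tilde\Psi,\Phi)\leq\eps$.

\appendix

\section{Proofs}\label{app:proofs}

For a unit vector $v\in\R^d$ we have $|\ip{v}{\Phi x+r}|\leq\sqrt B+|\ip vr|$, so by the Cauchy--Schwarz inequality
\begin{align}\label{envelope}
\ip vy^2\leq(B+1)\,Q_v,\qquad\mbox{where}\quad Q_v:=\frac{1+\ip vr^2}{1+\|r\|_2^2}\leq1.
\end{align}
In particular $\|y\|_2^2\leq B+1$, and for every pattern $\sigma$ and $\|H\|_F\leq9\eps/8$,
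\begin{align}\label{bounded}
|\ip{H\sigma}{y}|\leq\tfrac98\,\eps\sqrt{S(B+1)}.
\end{align}

\subsection{Proof of Proposition~\ref{prop:mean}}\label{app:mean}

The vector $(\Phi+H)^\star y$ is a positive multiple of $x+\xi$, where
$$\xi(k)=\sum_jx(j)\big(\ip{\phi_k+h_k}{\phi_j}-\delta_{jk}\big)+\ip{\phi_k+h_k}{r}.$$
If $\|\xi\|_\infty<\beta/2$, then by the gap condition the $S$ entries of largest modulus of $x+\xi$ have the same positions and signs as those of $x$, so $\hat s=s$.

The factors multiplying the $x(j)$ have modulus at most $\mu+\|h_k\|_2\leq\frac{17}8\tau$, and $\|\phi_k+h_k\|_2\leq\frac{73}{64}$ by \eqref{small}. Given their moduli, the $x(j)$ have independent random signs, and $\|x\|_2=1$. Hence $\xi(k)$ is subgaussian with squared parameter $(\frac{17}8)^2\tau^2+(\frac{73}{64})^2\tau^2\leq6\tau^2$. By \eqref{admissible} and \eqref{small},
$$\P(\hat s\neq s)\leq2K\exp\left(-\frac{\beta^2}{48\tau^2}\right)\leq2Kq^{3/2}\leq q.$$

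Sign invariance gives $\E s=0$ and $\E\big(x(j)s(k)\big)=0$ for $j\neq k$. By permutation invariance the $K$ numbers $\E\big(x(k)s(k)\big)$ are equal, and their sum is $\gamma$. As $r$ is independent of $x$, we get $\E(ys^\star)=\alpha\Phi$ and thus $\E\ip{Hs}{y}=\alpha\ip{\Phi}{H}$. Since $X=\ip{Hs}{y}$ unless $\hat s\neq s$, the bound \eqref{bounded} and the definition of $q$ yield
$$\E X-\alpha\ip{\Phi}{H}\leq q\cdot\tfrac94\,\eps\sqrt{S(B+1)}\leq\tfrac9{64}\,\alpha\eps^2\leq\tfrac16\,\alpha\eps^2.$$
This proves the proposition.\qed

\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}

Let $\eps$ be admissible. We first show that $Q_v$ is of order $C_r^2$, then treat one perturbation, and finally all perturbations.

\begin{lemma}\label{lem:noise}
For every unit vector $v$ we have $\E\exp\big(Q_v/(4C_r^2)\big)\leq4$.
\end{lemma}

\begin{proof}
Let $T=1+\|r\|_2^2$ and $M=\E T$. Jensen's inequality gives $C_r^{-2}\leq M$. If $T\geq M/4$, then $MQ_v/4\leq1+\ip vr^2$. Otherwise $MQ_v/4\leq M/4\leq M/2-T$. In both cases
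$$\exp\big(Q_v/(4C_r^2)\big)\leq e^{1+\ip vr^2}+e^{M/2-T}.$$
The first term has mean at most $3$, because for an independent standard Gaussian $g$ and $\rho\leq1/8$,
$$\E e^{\ip vr^2}=\E e^{\sqrt2g\ip vr}\leq\E e^{\rho^2g^2}=(1-2\rho^2)^{-1/2}\leq3/e.$$
For the second term note that $u^4\leq u^2+e^{(|u|-1)/\tau^2}$ for all real $u$, as $\tau^{-2}\geq4$. Moreover $\E e^{(|r(i)|-1)/\tau^2}\leq2e^{-1/(2\tau^2)}\leq2q\leq1/d$. Summing over $i$ gives $\sum_i\E r(i)^4\leq M$. Using independence and $e^{-u}\leq1-u+u^2/2$ for $u\geq0$, we find
$$\E e^{-T}\leq\exp\Big(-M+\tfrac12\sum_i\E r(i)^4\Big)\leq e^{-M/2},$$
so the second term has mean at most $1$.
\end{proof}

\begin{lemma}\label{lem:tail}
Fix $H$ with $\|H\|_F\leq9\eps/8$ and let $X_n$ be the variable $X$ belonging to $y_n$. Then
$$\P\left(\frac1N\sum_nX_n-\E X\geq\frac{\alpha\eps^2}3\right)\leq\eta:=\exp\left(-\frac{N\eps^2\gamma^2}{432\,S^2K(B+1)}\right).$$
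\end{lemma}

\begin{proof}
Write $h_k=\|h_k\|_2v_k$ with unit vectors $v_k$ and set
$$\lambda=\frac{\gamma}{72\,C_rS^2(B+1)},\qquad\theta_k=8\lambda^2C_r^2S(B+1)\|h_k\|_2^2,\qquad W_k=\exp\left(\frac{Q_{v_k}}{8C_r^2}\right).$$
The sum $X=\sum_k\hat s(k)\ip{h_k}{y}$ has at most $S$ non-zero terms, so Cauchy--Schwarz and \eqref{envelope} give $\lambda^2X^2\leq\sum_k\theta_k\hat s(k)^2\log W_k$. From $\gamma\leq S$ and $\|H\|_F\leq1$ we see that $\sum_k\theta_k\leq1$. By convexity of the exponential,
$$e^{\lambda^2X^2}\leq1+\sum_k\theta_k\,\hat s(k)^2(W_k-1).$$
The variable $W_k\geq1$ is independent of $s$, and Lemma~\ref{lem:noise} gives $\E W_k^2\leq4$, hence $\E W_k\leq2$. With $\P(\hat s\neq s)\leq q$, Cauchy--Schwarz and \eqref{small} we get
$$\E\big(\hat s(k)^2(W_k-1)\big)\leq\E s(k)^2\cdot\E(W_k-1)+\E\big(1_{\{\hat s\neq s\}}W_k\big)\leq\frac SK+2\sqrt q\leq\frac{9S}{8K}.$$
Since $8\,(9/8)^3\leq12$, it follows that $\E e^{\lambda^2X^2}\leq1+\lambda^2V$ for $V=12\,C_r^2S^2(B+1)\eps^2/K$.

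We have $e^u\leq u+e^{u^2}$ for all real $u$. This is clear for $u\geq1$ and follows from $e^u\leq1+u+u^2$ for $u\leq1$. Therefore $\E e^{\lambda X}\leq1+\lambda\E X+\lambda^2V\leq\exp(\lambda\E X+\lambda^2V)$. Our choice of $\lambda$ means that $\alpha\eps^2/3=2\lambda V$, so Markov's inequality for $\exp(\lambda\sum_nX_n)$ bounds the probability in question by $\exp(-N\lambda^2V)=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathcal B\subset\R^{d\times K}$ be the closed Frobenius ball of radius $9\eps/8$ around $0$, and consider the random set
$$\Omega=\{H\in\mathcal B:G(H)\geq\alpha\eps^2/2\}.$$
For fixed $H\in\mathcal B$, inequality \eqref{subgradient} and Proposition~\ref{prop:mean} give $G(H)\leq\frac1N\sum_nX_n-\E X+\alpha\eps^2/6$. So $\P(H\in\Omega)\leq\eta$ by Lemma~\ref{lem:tail}, and $\E\vol(\Omega)\leq\eta\vol(\mathcal B)$ by Fubini's theorem.

Suppose that $\Omega$ contains a point $H_0$ with $\|H_0\|_F\leq\eps$. If $\|U\|_F\leq\eps/8$, both points $H_0\pm U$ lie in $\mathcal B$, and since $G$ is convex at least one of them lies in $\Omega$. Thus $\Omega$ and its reflection in $H_0$ together cover a ball of radius $\eps/8$, which forces
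$$\vol(\Omega)\geq\tfrac12\,9^{-Kd}\vol(\mathcal B).$$
By Markov's inequality this has probability at most $2\cdot9^{Kd}\eta$. If there is no such $H_0$, Lemma~\ref{lem:local} provides the local maximum.
\end{proof}

\noindent{\bf Remark.}
In view of \eqref{bounded}, Hoeffding's inequality shows at once that the probability in Lemma~\ref{lem:tail} is at most
\begin{align}\label{hoeffding}
\exp\left(-\frac{N(\alpha\eps^2/3)^2}{2\,(9\eps/8)^2S(B+1)}\right)\leq\exp\left(-\frac{NC_r^2\eps^2\gamma^2}{23\,SK^2(B+1)}\right).
\end{align}
Taking this as $\eta$ and omitting Lemmas~\ref{lem:noise} and~\ref{lem:tail} gives Theorem~\ref{th:schnass} with $C_r^2$ in the numerator. It even gives the printed form whenever $C_r^4S\geq23/513$, for instance if $\E\|r\|_2^2\leq3$.

\subsection{Proof of Theorem~\ref{th:schnass}}\label{app:schnass}

Let $\eps=\tilde\eps_{\mu,\rho}$, $m=\max\{\mu,\rho\}$ and $\ell=\log a$. Then $q=150\eps/(16a\beta)$. Since $a\geq1200$, we have $\ell\geq\frac14+\sqrt\ell$. By the assumption on $m$, the second entry of the maximum defining $\eps$ is
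$$\frac{16a\beta}{150}\exp\left(-\frac{\beta^2}{72m^2}\right)\leq\frac{16\beta}{150\,\ell}\leq\frac{\beta}{\frac94+9\sqrt\ell}.$$
The first entry obeys the same bound, so $u:=\beta/(9\eps)\geq\frac14+\sqrt\ell$ and in particular $\eps\leq1$. Further,
$$\frac{\beta^2}{72\eps^2}=\frac{9u^2}8\geq\Big(u-\frac14\Big)^2+\frac u2\geq\ell+\log u,\qquad\mbox{so}\qquad\exp\left(-\frac{\beta^2}{72\eps^2}\right)\leq\frac{9\eps}{a\beta}\leq q.$$
The inequality $\exp(-\beta^2/(72m^2))\leq q$ just says that $\eps$ is at least the second entry of the maximum. Hence $\eps$ is admissible, and Theorem~\ref{th:main} gives a local maximum with $d(\tilde\Psi,\Phi)\leq\|\tilde\Psi-\Phi\|_F<\eps$.

It remains to compare the probabilities. By Jensen's inequality and \eqref{small} we have $C_r^{-2}\leq1+d\rho^2\leq K$. Therefore
$$432\,S^2K(B+1)\leq513\,C_r^2S^2K^2(\sqrt B+1)^2,\qquad\mbox{while}\qquad9\leq\frac{49SK(\sqrt B+1)}{\eps\gamma}$$
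because $\eps\gamma\leq S$. So the bound in Theorem~\ref{th:main} is at most the one in Theorem~\ref{th:schnass}.\qed

\end{document}
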